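\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ve{\mathbf{e}}
\def\vk{\mathbf{k}}
\def\vq{\mathbf{q}}
\def\vp{\mathbf{p}}
\def\sD{\sigma_{\rm DPS}}
\def\sS{\sigma_{\rm SPS}}

\begin{document}

\title{Hadronic recoil in same-sign $W^{\pm}D^{(*)\pm}$ production\\
and a template-free bound on double parton interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Single and double parton scattering in same-sign $WD$ production are shown to
differ in the sign of a kinematic asymmetry. The observable is the transverse
momentum of all other hadrons, projected on the direction of the $D$ meson.
We prove that its single scattering distribution is never larger against the
meson than at the mirror point along it. The proof holds at leading power in
the $W$ mass, with exact two-parton correlations, exact charm mass and any
number of independent emissions. It is valid for arbitrary parton densities,
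fragmentation functions and recoil resolution. Double scattering violates the
inequality. This gives a lower bound on its cross section that uses neither
the normalization nor a shape template of the single scattering background.
\end{abstract}

\section{Introduction}

The LHC has recorded enough $W$ bosons to allow detailed studies of the
charmed mesons that accompany them. Most of this work is directed at the
strange sea, and both the measurements \cite{ATLAS} and the latest
calculations \cite{NNLO,GMVFNS} subtract the same-sign $WD$ events from the
opposite-sign ones. Here we are concerned with the same-sign sample, which
receives a large contribution from double parton scattering (DPS)
\cite{book}.

Our starting point is the proposal of Baranov, Lipatov, Malyshev, Snigirev and
Zotov \cite{BLMSZ} to use this sample as a DPS indicator. After rejecting
$b$ decays, they predicted 2.7~pb of DPS against 1.41~pb of single parton
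scattering (SPS) for $W^+D^+$ in the ATLAS acceptance. They later extended the
study to LHCb \cite{BLMSZ2}. The lepton--meson correlations examined in
Ref.~\cite{BLMSZ} did not separate the two mechanisms, so the evidence for DPS
would rest on the absolute size of the calculated background.

In related processes DPS is identified by transverse momentum balance
\cite{Berger,CMS}, with an SPS template taken from theory. The purest
selection known to us for a boson with jets is that of Andersen et
al.~\cite{Andersen}. They keep the 4--5\% of $Z$ events with $p_T(Z)<2$~GeV,
reach a purity of 50--90\%, and subtract a calculated SPS remainder. Such a
cut is not available for the $W$, whose transverse momentum has to be inferred
from the poorly resolved hadronic recoil.

We show that neither the template nor the good resolution is needed. The
recoil distribution of SPS obeys an inequality that survives initial state
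radiation, fragmentation and detector smearing, and DPS violates it. The
underlying tendency of soft gluons to follow a jet is well known
\cite{Khoze,Hatta}. What we add is an inequality for the full two-parton
emission probabilities, its stability under resummation and hadronization,
and the resulting bound on DPS.

The plan of the article is the following. In Section 2 we state our
approximations and prove the inequality. In Section 3 we derive the bound and
estimate its strength from the cross sections of Ref.~\cite{BLMSZ}. All
results are analytic, and no events have been simulated.

\section{Theoretical framework.\\ A mirror inequality for single scattering}

Let $\vq$ and $\vp=p_T\ve$ be the transverse momenta of the boson and of the
meson, with $|\ve|=1$. We sum the transverse momenta of all hadrons except the
meson and project the sum on $\ve$:
\begin{equation}\label{u}
u=\sum_{i\ne D}\vk_i\cdot\ve=-\vq\cdot\ve-p_T .
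\end{equation}
Our main result is that the SPS distribution $h(u)=d\sS/du$ satisfies
\begin{equation}\label{mirror}
h(v)\ge h(u)\qquad\mbox{whenever }u<0\mbox{ and }|v|\le|u| .
\end{equation}
Equivalently, $h$ is non-decreasing for $u<0$, and $h(u)\ge h(-u)$ for $u>0$.
We call a non-negative distribution with this property \emph{skewed}.

At lowest order in the fragmentation picture, the meson takes a fraction $z$
of the momentum $k_1$ of the outgoing parton in
\begin{equation}\label{lo}
q+\bar q'\to W+g\quad\mbox{or}\quad q+g\to W+q' .
\end{equation}
Then $u=(1-z)k_{1T}\ge0$, and (\ref{mirror}) holds with exact kinematics.
Negative $u$ is populated by further radiation and by wide-angle pairs in the
direct backgrounds of Ref.~\cite{BLMSZ},
\begin{equation}\label{direct}
u+\bar d\to W^++c+\bar c\quad\mbox{and}\quad g+u\to W^++d+c+\bar c .
\end{equation}
We treat these effects in the following framework.

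\begin{enumerate}
\item[(i)] We keep the leading power in $|u|/m_W$ and in
$m_1e^{|y_1-y_W|}/m_W$, where $m_1$ and $y_1$ are the transverse mass and
rapidity of the parton that produces the meson (the parent). The parent is
then emitted from the eikonal lines of the annihilating quarks. It is either a
gluon or one member of a quark--antiquark pair. Radiation collinear to the
beams factorizes \cite{CSS} and is isotropic in azimuth. This includes the
splitting $g\to d\bar d$ in the second process of (\ref{direct}).
\item[(ii)] Fragmentation is collinear. The fragmentation functions are
non-negative and otherwise arbitrary.
\item[(iii)] The correlation of the parent with one further soft parton is
kept exactly. Emissions are otherwise independent, as in the usual transverse
momentum resummation \cite{PP}, and their number is unrestricted.
\item[(iv)] Contributions unrelated to the direction $\ve$ are independent of
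the others and have a \emph{bell-shaped} projection on $\ve$, that is, one
which is even and non-increasing in $|u|$. This holds for any isotropic
density that falls with $k_T$, such as the emission law $\alpha_s/k_T^2$ or a
Gaussian primordial momentum. We assume it also for the measurement error,
whose width and tails are left free.
\end{enumerate}

This framework contains all leading-power partonic cross sections through
${\cal O}(\alpha_s^2)$. For a given parent and a given $z$ it yields a sum of
independent terms,
\begin{equation}\label{sum}
u=(1-z)k_{1T}+\sum_j\vk_j\cdot\ve+\nu .
\end{equation}
If the parent is a quark, the sum consists of its partner antiquark. If it is
a gluon, the sum runs over the other soft gluons. Everything covered by (iv)
is collected in $\nu$. We first show that skewness is preserved under addition
of independent variables, and then check it for the partner and for the
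gluons.

A skewed distribution can be written as
\begin{equation}\label{br}
h=b+r,\qquad b(u)=h(-|u|),
\end{equation}
where $b$ is bell-shaped and $r\ge0$ is supported on $u\ge0$. Conversely,
every such sum is skewed. We allow $r$ to contain delta functions. The
convolution of two skewed distributions has three kinds of terms.

The term $r*r'$ is non-negative and supported on $u\ge0$. The term $b*b'$ is
bell-shaped \cite{Wintner}, because each factor is a positive superposition of
centred boxes and two such boxes convolve to a centred trapezoid. A term $b*r$
is a positive superposition of functions $b(u-t)$ with $t\ge0$. Each of these
obeys (\ref{mirror}), since $|v-t|\le|u|+t=|u-t|$ for $u<0$ and $|v|\le|u|$.

Skewed distributions are thus closed under convolution, as well as under
positive superposition. In particular, if independent emissions have a skewed
intensity $\lambda(u)$, their total recoil has the skewed distribution
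\begin{equation}\label{poisson}
e^{-\int\lambda}\sum_{n=0}^\infty\frac{\lambda^{*n}}{n!} .
\end{equation}
The soft divergence is regulated by replacing $\lambda$ with
$\min(\lambda,L)$, which is again skewed. The inequality, integrated over
bins, survives the limit $L\to\infty$.

We now take the parent to be a quark of mass $m$, with a partner of momentum
$k_2$. Let $m_1$ and $m_2$ be the transverse masses, $\Delta$ the rapidity
difference and $\phi$ the azimuthal difference. We use the notation
\begin{gather}
C=\cosh\Delta,\qquad T=m_1^2+m_2^2,\qquad\beta=2m_1m_2,\qquad X=T+\beta C,
\nonumber\\
a=(\vk_1+\vk_2)^2,\qquad s=(k_1+k_2)^2=X-a\ge4m^2 .
\end{gather}
With $k=k_1+k_2$ and light-like beam directions $n_1,n_2$, normalized to
$n_1\cdot n_2=2$, the pair couples through a virtual gluon to the current
\begin{equation}
J^\mu=\frac{n_1^\mu}{n_1\cdot k}-\frac{n_2^\mu}{n_2\cdot k},\qquad
J^2=-\frac4X,\qquad (k_1\cdot J)^2=\frac{\beta^2\sinh^2\Delta}{X^2}.
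\end{equation}
Since $k\cdot J=0$, the quark trace equals $8[s/X-(k_1\cdot J)^2]$. The number
of pairs per $W$ boson is therefore
\begin{equation}\label{pair}
\frac{dN}{dy_1\,d^2\vk_1\,d^2\vk_2}=\frac{C_FT_R}{2\pi^4}\int d\Delta\;
\alpha_s^2\left[\frac1{Xs}-\frac{\beta^2\sinh^2\Delta}{X^2s^2}\right].
\end{equation}
The couplings may be fixed, or one or both may be taken at the pair mass, as
one of them is in Ref.~\cite{BLMSZ}. At one loop
$\alpha_s(s)\propto\int_0^\infty d\epsilon\,(\Lambda^2/s)^\epsilon$, so it
suffices to study
\begin{equation}\label{F}
F=\int d\Delta\left[\frac1{Xs^{1+\epsilon}}
-\frac{\beta^2\sinh^2\Delta}{X^2s^{2+\epsilon}}\right],\qquad\epsilon\ge0 .
\end{equation}

The two terms have opposite signs, but they can be rearranged into a positive
sum. Put $Y=X-ta=(1-t)X+ts$ and
\begin{equation}
\Phi=\int_X^\infty\frac{dX'}{X'^2(X'-a)^{2+\epsilon}}
=\int_0^1\frac{t^{2+\epsilon}\,dt}{XY^{2+\epsilon}} .
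\end{equation}
The second term of (\ref{F}) is $\int\beta\sinh\Delta\;d\Phi$, which becomes
$-\int d\Delta\,(X-T)\Phi$ after integration by parts. In the first term we
use
\begin{equation}
\frac1{s^{1+\epsilon}}
=\int_0^1dt\,\frac{d}{dt}\frac{t^{3+\epsilon}}{Y^{1+\epsilon}}
=\int_0^1t^{2+\epsilon}dt\left[\frac2{Y^{1+\epsilon}}
+\frac{(1+\epsilon)X}{Y^{2+\epsilon}}\right].
\end{equation}
Adding the two, we obtain
\begin{equation}\label{Fpos}
F=\int d\Delta\int_0^1t^{2+\epsilon}dt\left[\frac2{XY^{1+\epsilon}}
+\frac{\epsilon}{Y^{2+\epsilon}}+\frac{T}{XY^{2+\epsilon}}\right].
\end{equation}

Hold $\vk_1$ and the component of $\vk_2$ perpendicular to $\ve$ fixed.
Changing $\vk_2\cdot\ve$ from $-\tau$ to $+\tau>0$ leaves $T$ and $X$
unchanged and increases $a$. Hence $Y$ decreases and every term of
(\ref{Fpos}) grows. This is the mirror part of (\ref{mirror}).

For the monotonic part, set $\vk_2\cdot\ve=-\tau$ and let $\tau>0$ increase. A
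dot will denote $m_2\,d/dm_2$ along this path, so that
$\dot\tau=m_2^2/\tau\ge\tau$. Since $s=2m^2+\beta C+2k_{1T}\tau$, we have
\begin{equation}
\dot X=2m_2^2+\beta C>0,\qquad\dot s\ge s-2m^2\ge s/2 .
\end{equation}
Both $X$ and $Y$ grow, so the first two terms of (\ref{Fpos}) do not increase.
For $m_2\le m_1$ the ratio $\beta/T$ grows, so $T/X=(1+C\beta/T)^{-1}$
decreases, and the third term decreases with it. For $m_2>m_1$ we have
$\dot X\ge X$, hence $\dot Y\ge Y/2$, while $\dot T\le2T$. The logarithmic
derivative of the third term is then at most $2-1-(2+\epsilon)/2\le0$.
Integrating over the perpendicular component, we conclude that
$\vk_2\cdot\ve$ has a skewed distribution for every quark mass.

Next let the parent be a gluon, with the same notation at $m=0$. The factor
for emitting two soft gluons from two lines in a colour singlet is \cite{CG}
\begin{equation}\label{CG}
(4\pi\alpha_s)^2\left[\frac{16C_F^2}{k_{1T}^2k_{2T}^2}
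+C_FC_A\,(2S_{12}-S_{11}-S_{22})\right],
\end{equation}
where
\begin{align}
S_{ij}={}&\frac{A+B}{(k_1\cdot k_2)^2N}
-\frac{(n_i\cdot n_j)^2}{2AB}\left[2-\frac{A+B}{N}\right]\nonumber\\
&+\frac{n_i\cdot n_j}{2k_1\cdot k_2}
\left[\frac2A+\frac2B-\frac1N\left(4+\frac{(A+B)^2}{AB}\right)\right]
\end{align}
with $A=(n_i\cdot k_1)(n_j\cdot k_2)$, $B=(n_i\cdot k_2)(n_j\cdot k_1)$ and
$N=(n_i\cdot k)(n_j\cdot k)$. In our variables,
\begin{equation}
2S_{12}-S_{11}-S_{22}=\frac{8\beta^2\sinh^2\Delta}{X^2s^2}
-\frac{16}{\beta^2}\left(2-\frac{\beta C}X\right)
+\frac{16}s\left(\frac{2C}\beta-\frac{1+C^2}X\right).
\end{equation}
We insert $s=\beta(C-\cos\phi)$ and divide (\ref{CG}) by the emission factor
of the parent. The intensity of the accompanying gluons is
\begin{equation}\label{lambda}
d\lambda=\frac{C_F}{\pi^2}\,\omega\,\frac{dy_2\,d^2\vk_2}{k_{2T}^2}\,R,
\qquad R=1+\frac{C_A}{4C_F}\,G=1+\frac9{16}\,G,
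\end{equation}
\begin{equation}\label{G}
G=\frac{(2-C\xi)\cos\phi-\xi}{C-\cos\phi}
+\frac{\xi^2(C^2-1)}{2(C-\cos\phi)^2},\qquad
\xi=\frac\beta X=\frac1{C+\cosh\ell},
\end{equation}
where $\ell=\ln(k_{2T}/k_{1T})$. The factor $\omega$ contains the coupling
$\alpha_s(k_{2T})$ and the kinematic limit $k_{2T}e^{|y_2-y_W|}<m_W$. We use
only that it is independent of $\phi$ and non-increasing in $k_{2T}$.

Let $c=|\cos\phi|$. The last term of (\ref{G}) is larger at $\cos\phi=c$ than
at $\cos\phi=-c$. Using also $\xi\le1/(1+C)$, we find
\begin{equation}\label{Gmirror}
G(c)-G(-c)\ge\frac{2c\,[2C-(C^2+1)\xi]}{C^2-c^2}\ge\frac{2cC}{C^2-c^2}\ge0 ,
\end{equation}
which is the mirror property. In the hemisphere opposite to the parent,
\begin{equation}
G(-c)=-\frac{2c}{C+c}+\xi\,\frac{Cc-1}{C+c}+\frac{\xi^2(C^2-1)}{2(C+c)^2} .
\end{equation}
From $\xi\le1/2$ and $Cc-1\ge c-1$ it follows that
\begin{equation}
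G(-c)\ge-\frac{1+3c}{2(1+c)}\ge-1 .
\end{equation}
Moreover, $|Cc-1|\le C+c$ gives $|\partial G/\partial\xi|\le1+\xi\le3/2$, and
$|\partial\xi/\partial\ell|\le\cosh\ell/(1+\cosh\ell)^2\le1/4$. In this
hemisphere we therefore have
\begin{equation}
R\ge\frac7{16},\qquad
\left|\frac{\partial R}{\partial\ell}\right|\le\frac{27}{128}<R ,
\end{equation}
so $R/k_{2T}$ decreases with $k_{2T}$ at fixed angles. The projected intensity
at $\vk_2\cdot\ve=-\tau$ is
\begin{equation}
\lambda(-\tau)=\frac{C_F}{\pi^2}\int dy_2\int_{\pi/2}^{3\pi/2}\frac{d\phi}{c}
\left[\frac{\omega R}{k_{2T}}\right]_{k_{2T}=\tau/c},
\end{equation}
and it is non-increasing in $\tau$. Thus $\lambda$ is skewed, and so is the
recoil (\ref{poisson}) of any number of gluons.

The collinear singularities of (\ref{pair}) at $m=0$ and of (\ref{lambda}) lie
at $\phi=0$. They belong entirely to the excess of the emission density over
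its mirror image. We include this excess in the fragmentation functions when
$|\phi|$ is below a small resolution angle. The same prescription avoids
counting $g\to c\bar c$ twice when the charm mass logarithms are resummed. It
changes only $r$ in (\ref{br}), and leaves it non-negative.

Every term of (\ref{sum}) is now known to be skewed, and hence so is $u$. The
parton densities, fragmentation functions, virtual corrections and cuts on the
meson enter only through the non-negative weight with which the parent and $z$
are averaged. This completes the proof of (\ref{mirror}).

The emission formulas can be checked against known limits. Let $x$ be the
momentum fraction in a collinear splitting, and average over the orientation
of the splitting plane. The bracket in (\ref{pair}) tends to
$[1-2x(1-x)+2m^2/s]/(Xs)$, the massive $g\to Q\bar Q$ splitting function.
Similarly, $G$ tends to $4[1-x(1-x)]^2/(\Delta^2+\phi^2)$, which reproduces
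$g\to gg$. For $\xi\to0$ we recover the antenna pattern
$G=2\cos\phi/(C-\cos\phi)$ that underlies Refs.~\cite{Khoze,Hatta}.

\section{Same-sign $W^{\pm}D^{\pm}$ states\\ and a bound on double parton
interactions}

We now apply the inequality to the same-sign sample. As in Ref.~\cite{BLMSZ},
we assume that mesons from $b$ decays, and with them the top quark
backgrounds, have been rejected by their displaced vertices. The variable $u$
is to be measured directly from the hadrons. Since (\ref{mirror}) is invariant
under a rescaling of $u$, it does not require the recoil energy scale to be
known.

In DPS the meson is balanced by the hadrons of its own scattering, and $\ve$
is unrelated to $\vq$. By (\ref{u}), the normalized DPS distribution is
\begin{equation}\label{dps}
d(u)=\int dp_T\,\rho(p_T)\,f(u+p_T).
\end{equation}
Here $\rho$ is the meson spectrum and $f$ is the bell-shaped distribution of
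one component of the $W$ recoil, including the measurement error. Thus $d(u)$
peaks at negative $u$, and $d(-u)>d(u)$ for all $u>0$ if $f$ falls strictly.
For independent scatterings, $d$ can be obtained from data by overlaying
inclusive $W$ and inclusive $D$ events.

The observed distribution is $H=\sD\,d+h$. Inserting it in (\ref{mirror}) and
using $h\ge0$, we find
\begin{gather}
H(u)-H(v)\le\sD\,[d(u)-d(v)]\qquad(u<0,\ |v|\le|u|),\label{pairs}\\
\sD\,d(u)\le H(u).\label{upper}
\end{gather}
Pairs with $d(u)>d(v)$ bound $\sD$ from below, and pairs with $d(u)<d(v)$ bound
it from above, as does (\ref{upper}). Together these conditions say precisely
that $H-\sD d$ is non-negative and skewed. The interval they define is
therefore the narrowest that can be deduced from (\ref{mirror}).

The simplest version uses two bins. Let $\Sigma_-$ and $\Sigma_+$ be the
measured cross sections in $-U<u<0$ and $0<u<U$, and let $P_-$ and $P_+$ be the
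corresponding integrals of $d$. Setting $v=-u$ in (\ref{pairs}) and
integrating, we obtain for every $U$
\begin{equation}\label{bound}
\sD\ \ge\ \frac{\Sigma_--\Sigma_+}{P_--P_+} .
\end{equation}
With the usual parametrization $\sD=\sigma_W\sigma_D/\sigma_{\rm eff}$, this is
an upper bound on $\sigma_{\rm eff}$. No SPS cross section appears in it.
Moreover, the observation $\Sigma_->\Sigma_+$ alone excludes pure SPS within
our framework, without any model of DPS. In the rate comparison of
Ref.~\cite{BLMSZ}, an SPS cross section larger by a factor of 2.9 would
account for the whole predicted yield. No such factor can change the sign of
$\Sigma_--\Sigma_+$.

It remains to see whether the bound is useful, since SPS makes a negative
contribution to its numerator. For an illustration, suppose that both samples
are smeared by a Gaussian of width $w$, which stands for the $W$ recoil and
the detector together. We take $U=w$ and give all mesons the same $p_T$. An
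event with $u=xw$ before smearing contributes on average $-K(x)$ to
$\Sigma_--\Sigma_+$, where
\begin{equation}
K(x)=2{\cal N}(x)-{\cal N}(x-1)-{\cal N}(x+1)
\end{equation}
and ${\cal N}$ is the standard normal distribution function. The function $K$
is odd. Its derivative is $2{\cal N}'(x)(1-e^{-1/2}\cosh x)$, so its maximum
$K_{\max}=0.207$ is reached at $x=1.085$. Whatever the SPS shape before
smearing, we then have
\begin{equation}\label{worst}
\frac{\Sigma_--\Sigma_+}{P_--P_+}\ \ge\ \sD-\frac{K_{\max}}{K(p_T/w)}\,\sS .
\end{equation}

Table 1 evaluates this worst case with the predictions of Ref.~\cite{BLMSZ},
which include the leptonic branching fraction. These are $\sD=2.7$~pb and
$\sS=1.41$~pb for $W^+D^+$, and $\sD=1.9$~pb and $\sS=0.99$~pb for $W^-D^-$.
The bound stays positive even when the smearing is twice the meson momentum.
The last row is $25\times0.683/{\cal A}^2$, where
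${\cal A}=(\sD K-\sS K_{\max})/(\sD+\sS)$ is the smallest possible asymmetry
per event and 0.683 bounds its variance. It ignores the combinatorial
background under the $D$ peak. For comparison, the four cross sections add up
to $7\times10^5$ events per lepton flavour in 100~fb$^{-1}$, before the $D$
branching fraction and the efficiencies are applied.

\begin{table}[t]
\caption{Worst-case value (\ref{worst}) of the lower bound on $\sD$ for
Gaussian smearing. At $p_T=10$~GeV the columns correspond to $w=10$, 15 and
20~GeV.}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$p_T/w$ & 1 & 2/3 & 1/2\\ \hline
$K(p_T/w)$ & 0.205 & 0.173 & 0.141\\
Bound for $W^+D^+$ (pb) & 1.28 & 1.02 & 0.64\\
Bound for $W^-D^-$ (pb) & 0.90 & 0.72 & 0.45\\
Events for a $5\sigma$ asymmetry & $4\times10^3$ & $9\times10^3$ &
$4\times10^4$\\ \hline
\end{tabular}
\end{center}
\end{table}

The scope of the result should be kept in mind. We have proved (\ref{mirror})
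under assumptions (i)--(iv), and do not claim it as an exact property of QCD.
The expansion parameter $m_1e^{|y_1-y_W|}/m_W$ is about 0.15 near the meson
threshold at equal rapidities, and grows with the separation. Charm emitted
close to a beam, as in flavour excitation, can be balanced by another parton
and is not covered. The meson should therefore be selected close to the lepton
in rapidity. A cut on the missing momentum distorts the $u$ distribution by
power corrections, and should be omitted or corrected for.

We have not calculated these corrections, or the correlations among three and
more soft partons. Their possible effect can be expressed simply. In the
Gaussian example, a component $\delta\sigma$ of SPS that violates our
assumptions adds at most $K_{\max}\,\delta\sigma$ to $\Sigma_--\Sigma_+$. To
imitate even the worst-case $W^+D^+$ asymmetries of Table 1, it would need
$\delta\sigma\gtrsim1.3$, 0.9 and 0.4~pb, respectively. It would also have to
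be concentrated near $u=-w$, with no compensation from the rest of the
background.

\section{Conclusions}

We have studied the hadronic recoil along the meson in same-sign $WD$
production. At leading power, the emission probabilities of a massive quark
pair and of two gluons are both skewed towards the tagged parton. This
property is preserved by independent radiation, collinear fragmentation and
bell-shaped smearing of any width. Single parton scattering therefore obeys
the mirror inequality (\ref{mirror}), while double parton scattering violates
it.

The earlier indicator, an excess over a calculated rate, can thus be replaced
by the sign of a measured asymmetry. Its size gives the lower bound
(\ref{bound}) on the DPS cross section. The bound needs no SPS normalization,
no SPS template and no tight cut on the boson momentum. The derivation does
not depend on the meson species, and applies equally to $W^\pm D^{*\pm}$
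states.

\begin{thebibliography}{99}
\bibitem{ATLAS} ATLAS Collab., Phys. Rev. D 108 (2023) 032012,
arXiv:2302.00336.
\bibitem{NNLO} T. Generet, R. Poncelet, M. Mu\v{s}kinja, arXiv:2510.24525.
\bibitem{GMVFNS} V. Alanko, I. Helenius, H. Paukkunen, arXiv:2608.14268.
\bibitem{book} P. Bartalini, J.R. Gaunt (eds.), \emph{Multiple Parton
Interactions at the LHC}, World Scientific, 2019.
\bibitem{BLMSZ} S.P. Baranov, A.V. Lipatov, M.A. Malyshev, A.M. Snigirev,
N.P. Zotov, Phys. Lett. B 746 (2015) 100, arXiv:1503.06080.
\bibitem{BLMSZ2} S.P. Baranov, A.V. Lipatov, M.A. Malyshev, A.M. Snigirev,
N.P. Zotov, arXiv:1604.03025.
\bibitem{Berger} E.L. Berger, C.B. Jackson, S. Quackenbush, G. Shaughnessy,
arXiv:1107.3150.
\bibitem{CMS} CMS Collab., JHEP 03 (2014) 032, arXiv:1312.5729.
\bibitem{Andersen} J.R. Andersen, P.F. Monni, L. Rottoli, G.P. Salam,
A. Soto-Ontoso, arXiv:2307.05693.
\bibitem{Khoze} V.A. Khoze, W.J. Stirling, arXiv:hep-ph/9612351.
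\bibitem{Hatta} Y. Hatta, B.-W. Xiao, F. Yuan, J. Zhou, arXiv:2106.05307.
\bibitem{CSS} J.C. Collins, D.E. Soper, G. Sterman, Nucl. Phys. B 250 (1985)
199.
\bibitem{PP} G. Parisi, R. Petronzio, Nucl. Phys. B 154 (1979) 427.
\bibitem{Wintner} A. Wintner, \emph{Asymptotic Distributions and Infinite
Convolutions}, Edwards Brothers, Ann Arbor, 1938.
\bibitem{CG} S. Catani, M. Grazzini, Nucl. Phys. B 570 (2000) 287,
arXiv:hep-ph/9908523, Section 3.3.
\end{thebibliography}

\end{document}
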